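\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof of R\'ev\'esz's conjecture on empty balls of critical
planar branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Start a critical branching random walk with finite variances from a Poisson
field in the plane, and let $R_n$ be the distance from the origin to the nearest
particle of generation $n$. R\'ev\'esz conjectured that $R_n/\sqrt n$ has a
non-trivial limit law. Zhang proved this through the tail asymptotics of the
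maximal displacement, using four moments of the step $X$. We give a short,
self-contained proof in which that analysis is replaced by one test-function
inequality. The proof needs only $\PP(|X|>t)=o\big(1/(t^2\log t)\big)$. We also
show that this condition is necessary.
\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

This note concerns a branching random walk $\{Z_n\}_{n\ge0}$ in $\R^2$ whose
initial configuration $Z_0$ is a Poisson random measure with Lebesgue intensity.
In each generation, every particle is replaced by a random number of children
with law $\{p_k\}_{k\ge0}$, and every child is displaced from its parent by a
copy of a random vector $X$. All offspring numbers and displacements are
independent. We write $X_v$ for the displacement of a particle $v$ and $S_v$ for
its position, so that $Z_n$ is the sum of $\delta_{S_v}$ over generation $n$.
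Our standing assumptions are
\[
\sum_{k}kp_k=1,\qquad \sigma^2:=\sum_k k(k-1)p_k\in(0,\infty),\qquad
\EE[X]=0,\qquad \EE[|X|^2]<\infty,
\]
and that the covariance matrix $\mathbf C$ of $X$ is positive definite. Let
$B(x,r)$ be the open ball with centre $x$ and radius $r$, and put $B(r):=B(0,r)$.
The object of study is
\[
R_n:=\sup\{\rho>0: Z_n(B(\rho))=0\},\qquad \sup\emptyset:=0.
\]

For binary branching with Gaussian steps, R\'ev\'esz \cite{Rev} conjectured that
$\PP(R_n\ge r\sqrt n)$ has a limit in $(0,1)$ whose logarithm is asymptotically
quadratic in $r$. Hu \cite{Hu} treated dimensions $d\ge3$, and Zhang and Xiong
\cite{ZX} solved the corresponding problem for super-Brownian motion. For planar
branching random walks, Xiong and Zhang \cite{XZ} bounded this probability from
above and below, and predicted that their upper bound is the limit.

Zhang \cite[Theorem 1.1]{Zhang} proved that prediction. His argument first finds
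the tail asymptotics of the all-time maximal displacement, by refining the
Feynman--Kac analysis of Lalley and Shao \cite{LS}. It then derives a bound for
the maximum at a fixed time, and concludes with scaling and continuity properties
of super-Brownian motion. Further results on the maximal displacement are due to
Leh\'ericy \cite{Leh} and to Hou and Zhu \cite{HZ}, again under conditions of
fourth-moment type. We know of no other proof of the conjecture.

We show that the maximal displacement can be avoided altogether. The law of $R_n$
depends only on the \emph{integral} of a hitting probability over the starting
point, and this integral can be estimated directly from the one-step recursion.
Apart from the definition of super-Brownian motion, the proof uses only the
central limit theorem and elementary analysis. We do not treat the other theorems
of \cite{Zhang}, on infinite variance and on the maximum itself, and we do not
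use them.

\subsection{Main results}

The limit is expressed through super-Brownian motion, whose definition we recall
(see \cite{Eth,Li}). Put $b:=\sigma^2/2$. Let $W$ be a Brownian motion started
at $0$ with covariance matrix $\mathbf C$, and set $H_th(x):=\EE[h(x+W_t)]$. The
super-Brownian motion $\{Y_t\}_{t\ge0}$ with motion $W$ and branching mechanism
$\psi(u)=bu^2$ satisfies $\EE_{\delta_x}[e^{-Y_t(\phi)}]=e^{-V_t\phi(x)}$ for
bounded measurable $\phi\ge0$, where $V_t=V_t\phi$ is the non-negative solution
of
\begin{equation}\label{mild}
V_t=H_t\phi-b\int_0^tH_{t-s}(V_s^2)\,ds .
\end{equation}
Here $\PP_{\delta_x}$ refers to a process started from $\delta_x$. As
$\theta\uparrow\infty$,
\begin{equation}\label{U}
V_1(\theta\ind_{B(r)})(x)\ \uparrow\ U_r(x):=-\log\PP_{\delta_x}\big(Y_1(B(r))=0\big).
\end{equation}
We define
\[
F(r):=\int_{\R^2}U_r(x)\,dx=-\int_{\R^2}\log\PP_{\delta_0}\big(Y_1(B(x,r))=0\big)\,dx,
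\]
where the two integrals agree by translation invariance.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{T}
\lim_{t\to\infty}t^2(\log t)\,\PP(|X|>t)=0.\tag{T}
\end{equation}
Then, for every $r>0$,
\[
\lim_{n\to\infty}\PP\Big(\frac{R_n}{\sqrt n}\ge r\Big)=e^{-F(r)}\in(0,1).
\]
Moreover, $F(r)\sim 2\pi r^2/\sigma^2$ as $r\to\infty$.
\end{theorem}

Condition \eqref{T} holds if $\EE[|X|^2\log(1+|X|)]<\infty$, and in particular if
$\EE[|X|^4]<\infty$. It cannot be weakened.

\begin{theorem}\label{sharp}
If \eqref{T} fails, then for every sufficiently large $r$ the sequence
$\PP(R_n/\sqrt n\ge r)$ does not converge.
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{main} differs from the printed statement of
\cite[Theorem 1.1]{Zhang} in two ways, and both changes are forced.

(i) That statement assumes fourth moments only for the positive parts of the
coordinates of $X$. Its proof bounds both the maximum and the minimum of each
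coordinate, and so uses $\EE[|X|^4]<\infty$. The one-sided assumption is not
enough. Indeed, let $\xi_1,\xi_2$ be independent, each equal to $e^{j^2}$ with
probability $j^{-2}e^{-2j^2}$ for $j\ge1$, and equal to $0$ otherwise. Then
$X=(\EE\xi_1-\xi_1,\EE\xi_2-\xi_2)$ satisfies the standing assumptions and its
coordinates are bounded above. But \eqref{T} fails along $t=e^{j^2}/2$, so
Theorem \ref{sharp} applies. By that theorem, Theorem \ref{main} covers every
step law, one-sided or not, for which the limit exists for all $r$.

(ii) The branching mechanism is printed in \cite{Zhang} as $\sigma^2u^2$, which
would replace $F$ by $F/2$. With the convention \eqref{mild}, the correct
mechanism is $\sigma^2u^2/2$, as in \cite{HZ}; Lemma \ref{small} below verifies
this. The resulting growth rate, $2\pi r^2$ when $\sigma^2=1$, agrees with
R\'ev\'esz's conjecture as recorded in the arXiv version of \cite{XZ}.
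\end{remark}

The idea of the proof is as follows. The probability of hitting $B(r\sqrt n)$
evolves by a monotone $L^1$-contraction. Its initial value is $1$ on the ball,
whereas the scaling limit applies to initial values of order $1/n$. After
$\varepsilon n$ steps the function is of order $1/n$ everywhere. So it is enough
to show that little of its integral has left a slightly larger ball by then.
This is Lemma \ref{leak}. Running the recursion slightly beyond time $n$ then
compensates for the larger radius.

Several ingredients are borrowed. The Poisson formula \eqref{poisson} and the
easy bound \eqref{lower} are as in \cite{XZ}. The treatment of $\varepsilon n$
generations separately from the rest appears in \cite{Zhang}. Lemma \ref{small}
is a form of Watanabe's classical limit theorem \cite{Wat}, which we reprove for
completeness. Lemma \ref{leak} adapts to the discrete recursion a standard device
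for equations with absorption: one tests against a power of a cutoff function and
applies Young's inequality; see Baras and Pierre \cite{BP} and Marcus and V\'eron
\cite{MV}.

Section \ref{sec2} contains the test-function estimate, and Section \ref{sec3}
deduces Theorem \ref{main}. Section \ref{sec4} proves Theorem \ref{sharp} and is
not needed for Theorem \ref{main}.

\section{Hitting Probabilities: Mass Outside a Ball}\label{sec2}

Throughout, $\|\cdot\|$ is the norm of $L^1(\R^2)$. Let $f(s):=\sum_kp_ks^k$ and
\[
Q(s):=1-f(1-s),\qquad g(s):=s-Q(s),\qquad s\in[0,1].
\]
The function $Q$ is increasing, concave and $1$-Lipschitz, with $Q(0)=0$. By
Taylor's formula, $g(s)/s^2=\int_0^1(1-t)f''(1-ts)\,dt$. This is non-increasing
in $s$, and $g(1)=p_0>0$. Hence
\begin{equation}\label{g}
p_0s^2\le g(s)\le bs^2,\qquad \lim_{s\to0+}g(s)/s^2=b.
\end{equation}
Let $q_0:=1$ and $q_{k+1}:=Q(q_k)$, so that $q_k$ is the probability that a given
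particle has descendants $k$ generations later. By \eqref{g} we have $q_k\to0$
and $1/q_{k+1}-1/q_k\to b$. This gives Kolmogorov's estimate
\begin{equation}\label{kol}
q_k\sim\frac1{bk}.
\end{equation}

For integrable $h:\R^2\to[0,1]$, define
\[
Ph(x):=\EE[h(x+X)],\qquad Th(x):=Q(Ph(x)).
\]
Conditioning on the first generation shows that
$T^k\ind_A(x)=\PP_{\delta_x}(Z_k(A)>0)$. The initial particles with a descendant
in $B(\rho)$ at time $n$ therefore form a Poisson process with intensity
$T^n\ind_{B(\rho)}(x)\,dx$, and
\begin{equation}\label{poisson}
\PP(R_n\ge\rho)=\exp\big\{-\|T^n\ind_{B(\rho)}\|\big\}.
\end{equation}
We use three properties of $T$.
\begin{itemize}
\item[(a)] $T$ is order preserving, and $T^kh\le q_k$.
\item[(b)] $\|Th-Th'\|\le\|h-h'\|$. In particular $\|Th\|\le\|h\|$.
\item[(c)] $\|T^kh\|/q_k$ is non-decreasing in $k$.
\end{itemize}
Properties (a) and (b) hold because $Q$ is increasing and $1$-Lipschitz. For (c),
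concavity gives $Q(s)\ge sq_{k+1}/q_k$ on $[0,q_k]$. Apply this to $s=PT^kh(x)$
and integrate, noting that $P$ preserves integrals.

The following lemma is the key estimate. Put
\[
\omega(\rho):=\EE\big[\min(|X|/\rho,1)^4\big]
=\rho^{-4}\int_0^\rho4t^3\,\PP(|X|>t)\,dt .
\]
Since $\int_2^\rho t/\log t\,dt\sim\rho^2/(2\log\rho)$, condition \eqref{T}
implies
\begin{equation}\label{omega}
\rho^2\omega(\rho)\log\rho\to0\qquad(\rho\to\infty).
\end{equation}

\begin{lemma}\label{leak}
For every $\lambda>1$ there is $C_\lambda<\infty$ such that, for all $\rho>0$ and
$m\ge1$,
\[
\int_{|x|\ge\lambda\rho}T^m\ind_{B(\rho)}(x)\,dx\le
C_\lambda\Big(\frac m{\rho^2}+\rho^2\omega(\rho)\log(m+1)\Big).
\]
\end{lemma}

\begin{proof}
Constants $C$ below do not depend on $\rho$, $m$, $k$ or $x$. Fix a smooth
$\chi:\R^2\to[0,1]$ equal to $0$ on $B(1)$ and to $1$ outside $B(\lambda)$. Set
$\zeta(x):=\chi(x/\rho)$ and $\eta:=\zeta(x-X)-\zeta(x)$. By Taylor's formula and
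$\EE[X]=0$,
\[
|\EE[\eta]|\le C\rho^{-2},\qquad \EE[\eta^2]\le C\rho^{-2},\qquad
\EE[\eta^4]\le C\omega(\rho).
\]
Since $4\zeta\eta^3\le2\zeta^2\eta^2+2\eta^4$, we have
$(\zeta+\eta)^4\le\zeta^4+4\zeta^3\eta+8\zeta^2\eta^2+3\eta^4$. Therefore
\begin{equation}\label{test}
\EE[\zeta^4(x-X)]\le\zeta^4(x)
+C\big(\rho^{-2}\zeta^2(x)+\omega(\rho)\big)\ind_{B(\lambda\rho)}(x).
\end{equation}
The indicator can be inserted because $\zeta$ takes its maximal value $1$ outside
$B(\lambda\rho)$.

Write $u_k:=T^k\ind_{B(\rho)}$. As $Pu_k\ge u_{k+1}$, \eqref{g} gives
\[
u_{k+1}+p_0u_{k+1}^2\le u_{k+1}+g(Pu_k)=Pu_k .
\]
Let $a_k:=\int\zeta^4(u_k+p_0u_k^2)\,dx$, so that $a_0=0$. Multiplying the last
display by $\zeta^4$, integrating, and using \eqref{test}, we obtain
\[
a_{k+1}\le\int u_k(x)\,\EE[\zeta^4(x-X)]\,dx
\le\int\zeta^4u_k\,dx
+\int_{B(\lambda\rho)}\big(C\rho^{-2}\zeta^2u_k+C\omega(\rho)q_k\big)\,dx .
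\]
By Young's inequality,
$C\rho^{-2}\zeta^2u_k\le p_0\zeta^4u_k^2+C^2/(4p_0\rho^4)$. Hence
\[
a_{k+1}\le a_k+C\big(\rho^{-2}+\rho^2\omega(\rho)q_k\big).
\]
Sum over $k<m$ and use \eqref{kol}. The integral in the statement is at most
$a_m$, so the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}: Empty Ball Under the Tail Condition}\label{sec3}

We begin with the scaling limit for initial values of order $1/n$. It does not
require \eqref{T}.

\begin{lemma}\label{small}
Let $r,\theta>0$. For every Borel set $A\subset\R^2$,
\[
\lim_{n\to\infty}\int_{\sqrt nA}T^n\Big(\frac\theta n\ind_{B(r\sqrt n)}\Big)\,dx
=\int_AV_1(\theta\ind_{B(r)})\,dx .
\]
\end{lemma}

\begin{proof}
Put $\phi:=\theta\ind_{B(r)}$ and $V_t:=V_t\phi$. For $n\ge\theta$, let
\[
v^n_k(x):=n\,T^k\Big(\frac\theta n\ind_{B(r\sqrt n)}\Big)(x\sqrt n),\quad
P_nh(x):=\EE\Big[h\Big(x+\frac X{\sqrt n}\Big)\Big],\quad
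g_n(y):=n^2g\Big(\frac yn\Big).
\]
It suffices to show that $v^n_n\to V_1$ in $L^1$. All the functions $v^n_k$ and
$V_t$ take values in $[0,\theta]$ and have norm at most $\|\phi\|$. Iterating
$v^n_{k+1}=P_nv^n_k-n^{-1}g_n(P_nv^n_k)$ gives the discrete form of \eqref{mild}:
\begin{equation}\label{duhamel}
v^n_{\lfloor nt\rfloor}=P_n^{\lfloor nt\rfloor}\phi-\int_0^{\lfloor nt\rfloor/n}
P_n^{\lfloor nt\rfloor-1-\lfloor ns\rfloor}\,
g_n\big(P_nv^n_{\lfloor ns\rfloor}\big)\,ds .
\end{equation}
By \eqref{g}, $g_n(y)/y^2\to b$ uniformly on $(0,\theta]$. By the central limit
theorem and the continuity of translations in $L^1$, we have
$\|P_n^kh-H_th\|\to0$ whenever $h\in L^1$ and $k/n\to t\ge0$.

Set $D(t):=\limsup_n\|v^n_{\lfloor nt\rfloor}-V_t\|\le2\|\phi\|$. Fix $s<t$, and
write $v:=v^n_{\lfloor ns\rfloor}$ and
$i:=\lfloor nt\rfloor-1-\lfloor ns\rfloor$. The two facts above yield
\[
\|P_n^ig_n(P_nv)-bH_{t-s}(V_s^2)\|\le b\|(P_nv)^2-V_s^2\|+o(1)
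\le2b\theta\|v-V_s\|+o(1).
\]
The integrands in \eqref{mild} and \eqref{duhamel} have norm at most
$b\theta\|\phi\|$. Subtracting the two equations and applying Fatou's lemma, we
get $D(t)\le2b\theta\int_0^tD(s)\,ds$. Thus $D\equiv0$ by Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r>0$ and write $u_j:=T^j\ind_{B(r\sqrt n)}$, suppressing the dependence on
$n$. By \eqref{poisson}, we must show that $\|u_n\|\to F(r)\in(0,\infty)$.

\smallskip\noindent\emph{Lower bound.}
For $n\ge\theta$, (a) gives $u_n\ge T^n(\frac\theta n\ind_{B(r\sqrt n)})$. Apply
Lemma \ref{small} and let $\theta\to\infty$. By \eqref{U}, for every Borel set
$A$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\int_{\sqrt nA}u_n\,dx\ge\int_AU_r\,dx .
\end{equation}
In particular, $\liminf_n\|u_n\|\ge F(r)$.

\smallskip\noindent\emph{Upper bound.}
Fix $\lambda>1$ and $\varepsilon>0$, and put
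\[
m:=\lceil\varepsilon n\rceil,\qquad k:=\lceil\lambda^2n\rceil,\qquad
\theta:=\frac{2\lambda^2}{b\varepsilon},\qquad
h:=u_m\ind_{B(\lambda r\sqrt n)} .
\]
By Lemma \ref{leak} and \eqref{omega},
\begin{equation}\label{outside}
\limsup_{n\to\infty}\|u_m-h\|\le C_\lambda\varepsilon/r^2 .
\end{equation}
By \eqref{kol}, $q_m\le\theta/k$ for large $n$, and then
$h\le\frac\theta k\ind_{B(r\sqrt k)}$. Using (c), (b) and (a) in turn,
\[
\frac{q_{m+k}}{q_n}\,\|u_n\|\le\|T^ku_m\|\le\|T^kh\|+\|u_m-h\|
\le\Big\|T^k\Big(\frac\theta k\ind_{B(r\sqrt k)}\Big)\Big\|+\|u_m-h\| .
\]
Now $q_n/q_{m+k}\to\lambda^2+\varepsilon$. Lemma \ref{small}, with $k$ in place
of $n$, and \eqref{outside} give
\[
\limsup_{n\to\infty}\|u_n\|\le(\lambda^2+\varepsilon)
\Big(\|V_1(\theta\ind_{B(r)})\|+C_\lambda\varepsilon/r^2\Big).
\]
The right side is finite, so $F(r)<\infty$ by the lower bound. Also
$\|V_1(\theta\ind_{B(r)})\|\le F(r)$ by \eqref{U}. Letting $\varepsilon\to0$ and
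then $\lambda\to1$, we conclude that $\|u_n\|\to F(r)$.

\smallskip\noindent\emph{Size of the limit.}
By (c) and (a),
\[
\pi r^2nq_n\le\|u_n\|\le\pi\lambda^2r^2nq_n+\int_{|x|\ge\lambda r\sqrt n}u_n\,dx .
\]
Letting $n\to\infty$ and using \eqref{outside} with $\varepsilon=1$, we find
\[
\frac{2\pi r^2}{\sigma^2}\le F(r)\le
\lambda^2\,\frac{2\pi r^2}{\sigma^2}+\frac{C_\lambda}{r^2}
\qquad\text{for all }\lambda>1 .
\]
Hence $F(r)>0$, and $F(r)\sim2\pi r^2/\sigma^2$ as $r\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{sharp}: Empty Ball With Heavier Tails}\label{sec4}

The logarithm in \eqref{T} has a simple source. Given survival to time $n$, about
$n\log n$ particles have descendants in generation $n$, and a long jump by any of
them is visible at that time. The next lemma makes this precise by a second
moment argument.

\begin{lemma}\label{jump}
There is $c>0$ such that, for all $n\ge2$ and $t>0$ with
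$t^2\ge8n\EE[|X|^2]$,
\[
\PP_{\delta_0}\big(Z_n(\{x:|x|>t/2\})>0\big)\ge
c\min\big\{\PP(|X|>t)\log n,\ 1/n\big\}.
\]
\end{lemma}

\begin{proof}
We work under $\PP_{\delta_0}$ and may assume that $p:=\PP(|X|>t)>0$. Let
$\mathcal R$ be the set of particles in generations $1,\dots,n$ that have a
descendant in generation $n$, counting each particle as its own descendant. Let
$N$ be the size of $\mathcal R$, and $N_j$ the size of its $j$-th generation.

Given the population size $Z_j(\R^2)$, the variable $N_j$ is binomial with
success probability $q_{n-j}$. The population size has mean $1$ and variance
$\sigma^2j$. So, by \eqref{kol},
\[
\EE[N_j]=q_{n-j},\qquad
\EE[N_j^2]=q_{n-j}+\sigma^2jq_{n-j}^2\le Cn\,q_{n-j}^2 .
\]
Thus $\EE[N]\ge c'\log n$ for some $c'>0$, and $\EE[N^2]\le Cn(\EE[N])^2$ by
Minkowski's inequality.

For each $w\in\mathcal R$, choose a descendant $w^*$ in generation $n$ by a rule
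that depends only on the genealogy. Let $K$ be the number of $w\in\mathcal R$ for
which
\[
|X_w|>t\quad\text{and}\quad|S_{w^*}-X_w|\le t/2 .
\]
If $K>0$, some particle of generation $n$ has $|S_{w^*}|>t/2$. Given the
genealogy, $S_{w^*}-X_w$ is a sum of $n-1$ steps independent of $X_w$. By
Chebyshev's inequality, each $w$ is therefore counted with conditional
probability between $p/2$ and $p$. Two distinct particles are both counted with
conditional probability at most $p^2$. Hence
\[
\PP_{\delta_0}(K>0)\ge\frac{(\EE[K])^2}{\EE[K^2]}
\ge\frac{(p\,\EE[N]/2)^2}{p\,\EE[N]+p^2\,\EE[N^2]}
\ge\frac{p\,\EE[N]}{4(1+Cnp\,\EE[N])},
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Keep the notation $u_n=T^n\ind_{B(r\sqrt n)}$. We find two subsequences along
which $\|u_n\|$ behaves differently.

First, $\int_0^\infty\rho\,\omega(\rho)\,d\rho=\EE[|X|^2]<\infty$, while
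$\int_2^\infty d\rho/(\rho\log\rho)=\infty$. So \eqref{omega} holds along some
sequence $\rho_i\to\infty$. As $\omega$ is non-increasing, it also holds along
$\rho=r\sqrt n$ with $n=\lceil\rho_i^2/r^2\rceil$. Section \ref{sec3} used
\eqref{T} only through \eqref{omega} at $\rho=r\sqrt n$. Therefore
$\|u_n\|\to F(r)<\infty$ along this subsequence. Along it, \eqref{lower} and
\eqref{outside} with $\lambda=2$ and $\varepsilon=1$ also give
\begin{equation}\label{Utail}
\int_{|x|\ge2r}U_r\,dx\le C_2/r^2 .
\end{equation}

Second, since \eqref{T} fails, there are $a>0$ and $t_i\to\infty$ with
$t_i^2(\log t_i)\PP(|X|>t_i)\ge a$. Suppose that $r^2\ge\max(1,\EE[|X|^2])$, and
now let $n=\lfloor t_i^2/(36r^2)\rfloor$. Then $t_i/2\ge3r\sqrt n$, Lemma
\ref{jump} applies with $t=t_i$ for large $i$, and
\[
\liminf_{i\to\infty}\ n(\log n)\,\PP(|X|>t_i)\ge\frac a{18r^2}.
\]
By translation invariance and Fubini's theorem, $\int_{|x|\ge2r\sqrt n}u_n\,dx$
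is the expected area, under $\PP_{\delta_0}$, of the set
\[
\bigcup_{v\text{ in generation }n}B(-S_v,r\sqrt n)\setminus B(2r\sqrt n).
\]
If some $v$ in generation $n$ has $|S_v|>3r\sqrt n$, this area is at least
$\pi r^2n$. So Lemma \ref{jump} yields
\[
\liminf_{i\to\infty}\int_{|x|\ge2r\sqrt n}u_n\,dx\ge
\delta:=c\pi\min\{a/18,1\},
\]
and $\delta>0$ does not depend on $r$. Adding \eqref{lower} with $A=B(2r)$ and
using \eqref{Utail}, we obtain
\[
\liminf_{i\to\infty}\|u_n\|\ge F(r)-C_2/r^2+\delta .
\]
The right side exceeds $F(r)$ once $r^2>C_2/\delta$. For such $r$ the sequence
$\|u_n\|$ does not converge, and \eqref{poisson} completes the proof.
\end{proof}

\end{document}
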